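# Exact low-temperature relaxation in a 3-state spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature equilibrium relaxation of the 3-state lattice model of a topological froth, in the version with a unique ground state. We prove that, as the inverse temperature $\beta$ grows, the dynamic structure factor approaches $e^{-\gamma(k)t}$ uniformly in wave vector and time, with an explicit rate $\gamma(k)$. The slow time-scale is $\beta e^{2\beta}/8\pi$. On this scale the autocorrelation function converges to the return probability of a random walk on the triangular lattice, so it is not exponential. At long wavelengths diffusion gives way to subdiffusion, with rate $\frac3{16}e^{-\beta}|k|^4$. The proof matches a trial function with a flow in configuration space.

## 1 Introduction

Davison, Sherrington, Garrahan and Buhot [1] transferred a topological model of a froth [2,3] to a fixed lattice. The resulting spin system has trivial statics but relaxes in two steps. They traced the fast step to freely moving pairs of opposite defects, called dimers, and the slow step to isolated defects, which move by creating or absorbing dimers. They fitted the correlation function by two exponentials and found a slow time proportional to $e^{2.12\beta}$, against $e^{2\beta}$ from the energy barrier. An analytic theory was left open.

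Here we give such a theory for the equilibrium correlations of the model with a unique ground state. It rests on the fact that the moves conserve the dipole moment of the spins as well as their sum. A defect which reabsorbs its own dimer is therefore back where it started, and only the exchange of dimers between different defects relaxes the system. We show that this mechanism fixes the relaxation of every Fourier mode, including all leading constants.

## 2 The Model

The centres of the hexagonal cells form a triangular lattice $\Lambda$ of unit spacing. Let $V$ be its six nearest-neighbour vectors. Each site has a spin $s_x\in\{0,\pm1\}$, and non-zero spins are called defects. The energy is $D\sum_xs_x^2$, and we take $D=1$.

Write $\mathbf 1_x$ for a unit spin at $x$ and $P_{x,d}=\mathbf 1_{x+d}-\mathbf 1_x$ for a dimer of orientation $d\in V$. A move adds
$$P_{x+e,d}-P_{x,d},\qquad d,e\in V,\quad e\ne\pm d, \tag{1}$$
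to the configuration, provided all spins stay in $\{0,\pm1\}$. It raises two opposite corners of a rhombus and lowers the other two, and it is accepted with the Metropolis probability. Time is continuous and measured in sweeps. There are three rhombi per site and two signs, so each move is attempted at rate $1/6$.

Put $q=e^{-\beta}$. In the equilibrium measure $\mu$ the spins are independent, and the defect density is $\rho=2q/(1+2q)$. The dynamics is reversible, with Dirichlet form
$$\mathcal E(g)=\tfrac16\sum_{\{s,s'\}}\min\big(\mu(s),\mu(s')\big)\,|g(s)-g(s')|^2, \tag{2}$$
summed over pairs related by a move.

Every move conserves $Q=\sum s_x$ and $X=\sum xs_x$. It changes the number of defects on its rhombus as $0\leftrightarrow4$, $1\leftrightarrow3$ or $2\leftrightarrow2$. A move of the last kind is either a step of a dimer or the oscillation of a like pair between the two diagonals. The four steps $e\ne\pm d$ of a $d$-dimer make $\Lambda$ into a square lattice $\Lambda_d$, on which minus the Laplacian has symbol
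$$\epsilon_d(k)=\sum_{e\in V,\ e\ne\pm d}(1-\cos k\cdot e).$$

We study, for $k$ in the first Brillouin zone,
$$S(k,t)=\frac1\rho\sum_xe^{ik\cdot x}\langle s_x(t)s_0(0)\rangle,\qquad C(t)=\frac1\rho\langle s_0(t)s_0(0)\rangle .$$
These are taken in the thermodynamic limit, where the constraint $Q=0$ of [1] plays no role. The function $C$ is the average of $S$ over the zone.

Section 3 states the results and compares them with the published fits. Sections 4 and 5 prove the main theorem by bounding the relaxation rate from each side.

### Brief review of earlier work

Related models were treated in a mean-field approximation in [4], and the motion of defects by wandering pairs in triangulations was analysed in [5]. Closest to this paper is the work of Jack, Berthier and Garrahan [6]. Using scaling arguments and simulations, they found logarithmic corrections due to two-dimensional dimer diffusion in a two-state froth model. The idea that such corrections occur is theirs.

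Motion by dipole exchange is also familiar for fractons [7], and dipole-conserving hydrodynamics predicts rates proportional to $|k|^4$ [8]. Huang [9] obtained sharp variational bounds for a tracer in a one-dimensional dipole-conserving gas, and noted the logarithmic return effect in two dimensions. Trial functions and flows are standard tools for constrained lattice gases [10]. To our knowledge the rate (5), the master curve (7) and their proof are new.

## 3 Correlation functions and relaxation time

### 3.1 The fast step

At fixed $t$, with $I_0,I_1$ the modified Bessel functions,
$$C(t)=1-6q\Big[2-e^{-t/3}-e^{-2t/3}\big(I_0(t/3)^2-I_1(t/3)^2\big)\Big]+O(q^2). \tag{3}$$

To see this, write $1-C=\langle(s_0(t)-s_0(0))^2\rangle/2\rho$. The set of sites and attempted moves that can influence $s_0(t)$ is dominated by a branching process, so its size has finite moments. Outside an event of probability $O(q^3)$, it contains at most two defects and no accepted uphill move. Only isolated dimers and oscillating pairs then contribute.

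Dimers have density $6q^2$ to leading order. Each contributes $4(1-\pi_t(0)+\pi_t(d))$, where $\pi_t$ is the law of its walk on $\Lambda_d$. Here $\pi_t(0)=e^{-2t/3}I_0(t/3)^2$ and $\pi_t(d)=e^{-2t/3}I_1(t/3)^2$. Oscillating pairs have density $12q^2$, and each contributes $2(1-e^{-t/3})$. This gives (3), whose total drop $12q$ agrees with the plateau estimate of [1].

### 3.2 The slow step

A dimer meets two resistances in series. It must first escape from its parent defect to the typical defect separation $q^{-1/2}$, which on a square lattice costs $(2\pi)^{-1}\ln q^{-1/2}=\beta/4\pi$. The dimer gas must then carry the combined flux of all defects across a wavelength, which costs $2q/\epsilon_d(k)$ per defect. This picture suggests the definitions
$$a_d=\Big(\frac\beta{4\pi}+\frac{2q}{\epsilon_d(k)}\Big)^{-1},\qquad \lambda=\sum_{d\in V}a_d\,(1-\cos k\cdot d), \tag{4}$$
$$\gamma(k)=\frac{q^2\lambda}{3}=\frac{e^{-2\beta}}3\sum_{d\in V}\frac{1-\cos k\cdot d}{\beta/4\pi+2e^{-\beta}/\epsilon_d(k)} . \tag{5}$$
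Our main result is that the picture is asymptotically exact.

**Theorem.**
$$\lim_{\beta\to\infty}\ \sup_{k\ne0}\ \sup_{t\ge0}\ \big|S(k,t)-e^{-\gamma(k)t}\big|=0. \tag{6}$$

### 3.3 Consequences

**Master curve.** Set $\tau=\beta e^{2\beta}/8\pi$. At fixed $k\neq0$ we have $\tau\gamma(k)\to1-\frac16\sum_d\cos k\cdot d$. Averaging (6) over the zone gives
$$\sup_{t\ge0}|C(t)-p(t/\tau)|\to0, \tag{7}$$
where $p(u)$ is the return probability of the rate-one simple random walk on $\Lambda$. For large $u$, $p(u)\sim\sqrt3/(2\pi u)$. This is consistent with the observation in [1] that an exponential fit falls below the late-time data.

**Relaxation time.** Let $C(\tau_r)=1/e$. Counting closed walks gives $e^up(u)=1+u^2/12+u^3/108+5u^4/1728+\cdots$, so $p(u_*)=1/e$ at $u_*\approx1.115$. By (7),
$$\tau_r\sim\frac{u_*}{8\pi}\,\beta\,e^{2\beta}. \tag{8}$$
The apparent barrier of this law is $2+1/\beta$, which suggests why the fitted barriers exceed 2. At $\beta=4,5,6$, formula (8) gives about $530$, $4900$ and $43000$, with no adjustable parameter. The fit $0.0166\,e^{2.535\beta}$ of [1] gives about $420$, $5300$ and $67000$, and is reported there to overshoot at large $\beta$. This comparison is only indicative, since (8) is asymptotic.

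**Subdiffusion.** Put $\ell=(\beta e^\beta)^{1/2}$. Expanding (5) gives
$$\gamma(k)\simeq\frac{|k|^2}{4\tau}\quad(\ell^{-1}\ll|k|\ll1),\qquad \gamma(k)\simeq\frac3{16}e^{-\beta}|k|^4\quad(|k|\ll\ell^{-1}).$$
Because (6) is uniform, it covers the hydrodynamic limit in which $k\to0$ before $\beta\to\infty$.

**Long-time tail.** Reversibility gives $S\ge0$. Integrate (6) over $|k|\le B(qt)^{-1/4}$, and let $t$, then $\beta$, then $B$ tend to infinity. This yields
$$\liminf_{\beta\to\infty}\ \liminf_{t\to\infty}\ (qt)^{1/2}\,C(t)\ge\frac1{4\sqrt\pi}. \tag{9}$$
Thus at any fixed low temperature the final decay is no faster than a power law.

## 4 Upper bound on the relaxation rate

### 4.1 Two variational estimates

We work on a torus of $N$ sites with $k\ne0$ an allowed wave vector, and take the torus much larger than all lengths introduced below. Letting $N\to\infty$ at fixed $\beta$ and $t$ then gives (6). All constants and $o(1)$ terms are uniform in $k$ and $N$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Write
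$$\varphi(x)=e^{ik\cdot x},\qquad F=\sum_x\varphi(x)s_x,\qquad\delta_d=e^{ik\cdot d}-1,\qquad a=\Big(\beta+\frac q{|k|^2}\Big)^{-1}.$$
Then $\|F\|^2=N\rho$ and $\sum_da_d|\delta_d|^2=2\lambda$. Since $\epsilon_d\asymp|k|^2$, we also have $a_d\asymp a$ and $\lambda\asymp a|k|^2$.

We shall construct functions $G$ and $H$ with
$$\|G-F\|^2=o(N\rho),\qquad \mathcal E(G)\le(1+o(1))\,\gamma N\rho, \tag{A}$$
$$\|H-F\|^2=o(N\rho),\qquad|\langle Hg\rangle|^2\le(1+o(1))\,\frac{N\rho}\gamma\,\mathcal E(g)\quad\text{for all }g. \tag{B}$$

These imply the theorem. Divide $F,G,H$ by $\sqrt{N\rho}$, and let $\mathcal A\ge0$ be the operator of the form $\mathcal E/\gamma$. By (B), $H$ is orthogonal to $\ker\mathcal A$ and $\|\mathcal A^{-1/2}H\|^2\le1+o(1)$. Hence $v=\mathcal A^{1/2}G-\mathcal A^{-1/2}H$ satisfies
$$\|v\|^2\le2+o(1)-2\,\mathrm{Re}\langle\bar GH\rangle=o(1),\qquad(\mathcal A-1)G=\mathcal A^{1/2}v+H-G .$$
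For $u,z\ge0$ we have $|(e^{-uz}-e^{-u})/(z-1)|\le5/(1+z)$. The spectral theorem therefore gives $\|(e^{-u\mathcal A}-e^{-u})F\|=o(1)$ uniformly in $u$. Taking $u=\gamma t$ proves (6).

We also record two elementary bounds. Let $X_x,Y_y$ be centred variables that depend on spins within $O(M)$ of $x,y$, with variances at most $v_X,v_Y$. Then
$$\Big\|\sum c_xX_x\Big\|^2\lesssim M^2v_X\sum|c_x|^2,\qquad\Big\|\sum c_{xy}X_xY_y\Big\|^2\lesssim M^4v_Xv_Y\sum|c_{xy}|^2 . \tag{10}$$
The second requires $c_{xy}=0$ unless $|x-y|\gg M$. In that case two terms are correlated only if their indices match, in one of the two orders, to within $O(M)$. Note also that a sum of translates of a local function, weighted by $\varphi$, has mean zero.

### 4.2 The trial function

Put $\theta_d=2qa_d/\epsilon_d$, so that $1-\theta_d=a_d\beta/4\pi$, and let $R_0=(q\beta^3)^{-1/2}$. In terms of the Euclidean norm $r$ of the square lattice $\Lambda_d$, let $h$ be $0$ for $r\le40$, be $1$ for $r\ge R_0$, and be linear in $\ln r$ between. Then
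$$|\nabla h|\lesssim\frac1{1+r},\qquad\sum_{\rm bonds}|\nabla h|^2=(1+o(1))\frac{4\pi}\beta. \tag{11}$$

For a finite configuration with $Q\ne0$, define $F_c=Qe^{ik\cdot X/Q}$. This is conserved by moves, and $F_c-F=O(|k|^2)$ when the diameter is bounded. Call a pair of defects *active* if it is a dimer or a like pair on a diagonal of a rhombus.

On configurations with at most three defects, set $G=F$ if there is no active pair. Otherwise define $G$ as follows.

- For a dimer of orientation $d$, $G=\theta_dF$. For an active like pair, $G=F_c$.
- For an active like pair and a third defect more than 10 from its midpoint, $G$ is the sum of their values.
- For a dimer $P_{y,d}$ and a third defect $\nu\mathbf 1_x$ more than 10 from its midpoint,
$$G=G(P_{y,d})+\nu\varphi(x)+\big(1-h(y-x)\big)B(y),\qquad B(y)=\delta_d\big[\varphi(x')-\theta_d\varphi(y)\big]. \tag{12}$$
 Here $x'=x$ if $\nu=1$ and $x'=x-d$ if $\nu=-1$.
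- For all other triples containing an active pair, $G=F_c$.

Where $h=0$, formula (12) equals $F_c$. It therefore holds for every dimer with a third defect. Among these configurations, $G$ is unchanged by $1\leftrightarrow3$ moves and by oscillations.

By inclusion–exclusion, $G$ is a sum of terms attached to subsets of one, two or three defects. We use this sum to define $G$ on all configurations. The one-defect terms give $F$. The others are supported on sets of bounded diameter, or on a dimer and a defect within $O(R_0)$ of it.

Let $\Upsilon^2=a\beta|k|^2\lesssim1$. We have
$$|k|^4\lesssim\Upsilon^2,\qquad(1-\theta_d)^2|k|^2\lesssim\Upsilon^2,\qquad\theta_d|k|^4\lesssim qa|k|^2 .$$
Hence every two- and three-defect term is $O(\Upsilon)$, as is the change of $F$ in a move. Group the terms by the position of the active pair and apply (10), with range $O(1)$ for pairs and $O(R_0)$ for triples. This gives
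$$\|G-F\|^2\lesssim N(q^2+q^3R_0^4)=o(Nq).$$

### 4.3 Its Dirichlet form

Fix a rhombus and a transition between two patterns on it. Its weight in (2) is at most $q^n/6$, where $n$ is the larger of the two defect numbers. The change of $G$ is
$$\nabla_0+\sum_z\nabla_1(z)+\sum_{\{z,z'\}}\nabla_2(z,z'),$$
where $z,z'$ run over the defects outside the rhombus. Each term is $O(\Upsilon)$.

Only $O(R_0^2)$ sites can contribute to the first sum. Only $O(R_0^2)$ pairs can contribute to the second, since they must lie within $O(R_0)$ of the rhombus and either be adjacent or have one member within $O(1)$ of it. As $qR_0^2=\beta^{-3}$, the mean squares of the two sums are $O(\beta^{-3}\Upsilon^2)$ and $O(q\beta^{-3}\Upsilon^2)$.

For $n=3$ we have $\nabla_0=0$, and for an oscillation $\nabla_0=\nabla_1=0$. These moves, those with $n=4$, and the $\nabla_2$ part of dimer steps therefore contribute $O(Nq^3\beta^{-3}\Upsilon^2)$ in total. This is $o(\gamma N\rho)$, because $\gamma\rho\asymp q^3\Upsilon^2/\beta$.

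It remains to treat a dimer step $y\to y+e$. By (11) and (12),
$$\nabla_0=\theta_d\delta_d\delta_e\varphi(y),\qquad\nabla_1(x)=-(1-\theta_d)\delta_d\varphi(x')\,\nabla_eh(y-x)+O(\theta_d|k|^2).$$
The sum of the remainders has mean square $O(\beta^{-3}\theta_d^2|k|^4)=o(qa|k|^2)$. The leading terms of $\nabla_1$ are independent for different $x$. The mean of their sum is $O(qR_0\Upsilon)$, whose square is also $o(qa|k|^2)$, and its variance is bounded using (11). Summing over steps,
$$\mathcal E(G)\le(1+o(1))\frac{Nq^2}6\sum_d|\delta_d|^2\Big[\theta_d^2\epsilon_d+2q(1-\theta_d)^2\frac{4\pi}\beta\Big].$$
The bracket equals $2qa_d$, which proves (A).

## 5 Lower bound on the relaxation rate

We use two scales,
$$R=q^{-1/2}a^{-10},\qquad M=\lceil A\ln R/\beta\rceil,$$
where $A$ is a large absolute constant. They satisfy
$$qR^2=a^{-20},\quad|k|R\ge a^{-9},\quad\ln R=\tfrac\beta2+o(1/a),\quad M\lesssim\ln(1/a),\quad q\ln R\le M. \tag{13}$$
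Since $a\le1/\beta$, any power of $M$ times a positive power of $a$ is $o(1)$.

### 5.1 Moves as steps of one added dimer

Fix $s$ and $d$. Call $x$ *admissible* if $s+P_{x,d}$ is a configuration, and then put $u(x)=g(s+P_{x,d})$. By (1), a bond $b$ of $\Lambda_d$ with admissible ends represents a move. Set $\kappa_b=1$ if $s$ vanishes on the rhombus of this move, and $\kappa_b=1/4$ otherwise. We claim that
$$\sum_d\Big\langle\sum_b\kappa_b|\nabla_bu|^2\Big\rangle\le\frac{6(1+q^2)}{q^2}\,\mathcal E(g). \tag{14}$$

Indeed, a move $\{s',s''\}$ has exactly four representations $(s,d,b)$, one for each side of its rhombus. In each of them $q^2\mu(s)\le\min(\mu(s'),\mu(s''))$. If all four have $\kappa=1/4$, this suffices. Otherwise the move is a dimer step. The other three representations then have at least two defects on the rhombus, and so carry an extra factor $q^2$. This proves (14).

We say that a flow $J$ has *source* $\Sigma$ if $\sum_bJ(b)\nabla_bu=\sum_x\Sigma(x)u(x)$ for all $u$. We shall build flows on admissible bonds and apply the Cauchy–Schwarz inequality with (14).

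### 5.2 Detours

Group the defects into clusters by linking those at distance at most 10. A cluster $\Gamma$ is *small* if $|\Gamma|\le M$, and *large* otherwise. The expected number of clusters of size $n$ meeting a ball of radius $r\geq1$ is at most $O(r^2)\,O(q)^n$. Define
$$\omega(x;s)=1+c_0\sum_\Gamma|\Gamma|^4,$$
summed over small clusters within distance $20|\Gamma|$ of $x$, with $c_0$ a large constant. Then $\omega$ has range $O(M)$, and
$$\omega\lesssim M^6,\qquad\langle\omega-1\rangle+\langle(\omega-1)^2\rangle\lesssim q. \tag{15}$$

Let $Z$ be a set of obstacles in one of the square lattices, each within distance 4 of a small cluster. The *sea* of $Z$ consists of the sites joined to infinity by a path avoiding $Z$. We read this in the periodic extension of the configuration.

Call two sites $*$-adjacent if they are nearest or diagonal neighbours. The complement of the sea is obtained by filling in the $*$-connected components of $Z$. We call the maximal filled components *holes*. Each hole comes from one cluster $\Gamma$ and lies, with its boundary, within $10|\Gamma|$ of every defect of $\Gamma$.

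We use Kesten's lemma [11]: for a finite $*$-connected subset of $\mathbb Z^2$, the $*$-adjacent sites which can be joined to infinity outside the set form a connected set. So the $*$-boundary of a hole is a connected subset of the sea.

To *reroute* a flow, map each hole to one site of its boundary. Then replace every edge touching the hole by a self-avoiding boundary path between the images of its ends. All choices are made by a translation-invariant rule. This operation is linear and has range $O(M)$. It moves the sources in a hole to the chosen site and leaves the other sources fixed.

A hole and its boundary contain $O(|\Gamma|^2)$ edges. If $J$ is obtained by rerouting a flow $J^0$ on $\Lambda_d$, and $J$ stays away from large clusters, the Cauchy–Schwarz inequality gives
$$\sum_b|J(b)|^2/\kappa_b\le\sum_b\omega(b)\,|J^0(b)|^2, \tag{16}$$
where $\omega(b)$ is the value at one end of $b$.

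### 5.3 Motion of the defects

On the triangular lattice, consider the flow
$$I^0(x,x+d)=a_d\delta_d\varphi(x),\qquad\sum_dI^0(x,x+d)=-\lambda\varphi(x).$$
Given a configuration $\eta$, take as obstacles all sites within distance 4 of its small clusters. Let $U(\eta)$ be their sea in one fixed square lattice $\Lambda_{d_0}$, in which every triangular edge joins $*$-adjacent sites. Rerouting $I^0$ gives a flow $I(\cdot\,;\eta)$ on $U(\eta)$ with
$$|I-I^0|\lesssim a|k|(\omega-1),\qquad\Big|\sum_dI(x,x+d;\eta)+\lambda\varphi(x)\Big|\lesssim\lambda(\omega-1), \tag{17}$$
where $\omega=\omega(x;\eta)$.

Now let $\eta$ be $s$ with the spins at $x$ and $x+d$ set to zero. Put $n_d(x)=1$ if $(s_x,s_{x+d})$ is $(1,0)$ or $(0,-1)$ and both sites lie in $U(\eta)$. Put $n_d(x)=0$ otherwise. Define
$$f_d(x)=n_d(x)\,I(x,x+d;\eta).$$
When $n_d(x)=1$, adding $P_{x,d}$ shifts one defect across the edge and preserves both $\mu$ and $\eta$. Thus
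$$n_{-d}(x+d;s+P_{x,d})=n_d(x;s),\qquad f_{-d}(x+d;s+P_{x,d})=-f_d(x;s). \tag{18}$$

Let $U_d(s)$ be the sea, in $\Lambda_d$, of the sites made inadmissible by small clusters of $s$. Then
$$n_d(x)=1\quad\Longrightarrow\quad x\in U_d(s). \tag{19}$$
To check this, take an infinite path from $x$ in $U(\eta)$, and replace each of its steps by at most two steps of $\Lambda_d$. The defect on the edge $(x,x+d)$ blocks just one site, which is not $x$. Pass round that site through its eight $*$-neighbours. The new path stays within $1+\sqrt3$ of the old one. Since $2+\sqrt3<4$, no other defect of a small cluster blocks it.

The two spins on an edge are independent of $\eta$. Hence (15) and (17) give
$$\begin{aligned}
f_d(y)&=\bar f_d\,\varphi(y)+a_d\delta_d\varphi(y)\big[1_{\{s_y=1\}}+1_{\{s_{y+d}=-1\}}-\rho\big]+r_y,\\
f_d(y)+f_{-d}(y+d)&=a_d\delta_d\varphi(y)(s_y-s_{y+d})+r'_y,\\
n_d(x)-n_{-d}(x+d)&=s_x-s_{x+d}+r''_x .
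\end{aligned} \tag{20}$$
Here $\bar f_d=\rho a_d\delta_d+O(q^2a|k|)$. The remainders have range $O(M)$ and are centred: the first by definition, the others by symmetry under $s\to-s$. They obey
$$\|r\|^2+\|r'\|^2\lesssim q^2a^2|k|^2,\qquad\|r''\|^2\lesssim q^2 .$$

Finally, let $m_d=\langle n_d\rangle=m_{-d}\asymp q$ and $\zeta_d=n_d/m_d-1$. The variances of $\zeta_d$ and $f_d$ are $O(1/q)$ and $O(qa^2|k|^2)$.

### 5.4 Exchange of dimers

The square lattice has a potential kernel $\Phi_0$ with $\Delta\Phi_0=\mathbf 1_0$ and, after subtracting a constant,
$$\Phi_0(z)=\frac{\ln|z|}{2\pi}+O(|z|^{-2})$$
[12, Theorem 4.4.4]. On $\Lambda_d$, multiply $(2\pi)^{-1}\ln R-\Phi_0$ by a smooth radial cutoff that equals 1 up to $R/2$ and vanishes beyond $R$. Call the product $\Phi$, and write $-\Delta\Phi=\mathbf 1_0-K$.

The kernel $K$ is even, has sum one, lives at distances of order $R$, and is the same for $\pm d$. The expansion of $\Phi_0$ gives $|K|\lesssim R^{-2}$ and $|\nabla K|\lesssim R^{-3}$. Summation by parts then gives $|\hat K(k)|\lesssim1/(|k|R)\le a^9$.

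The flow $j_y=\nabla\Phi(\cdot-y)$ has source $\mathbf 1_y-K(\cdot-y)$ and size $O(1/(1+r))$ at distance $r$ from $y$. Moreover
$$\sum_b|j_y(b)|^2=\frac{\ln R}{2\pi}+O(1),\qquad\sum_b\Big|\sum_y\varphi(y)j_y(b)\Big|^2=N\frac{|1-\hat K(k)|^2}{\epsilon_d}. \tag{21}$$

For $|x-y|\lesssim R$, translating $K$ along a shortest path gives a flow of size $O(1/R)$ on $O(R^2)$ bonds, with source $K(\cdot-y)-K(\cdot-x)$. Adding $j_y-j_x$ gives a flow $j_{y,x}$ with source $\mathbf 1_y-\mathbf 1_x$ and $\sum_b|j_{y,x}(b)|^2\lesssim\ln R$. We define
$$J^0_d=\sum_yf_d(y)\Big[j_y+\sum_xK(x-y)\,\zeta_d(x)\,j_{y,x}\Big]. \tag{22}$$
Its source is
$$\Sigma_d=\sum_{x,y}K(x-y)\,\frac{n_d(x)}{m_d}\,f_d(y)\,(\mathbf 1_y-\mathbf 1_x). \tag{23}$$

By (19), the source of each $y$-term lies in $U_d(s)$. Delete the $y$-term whenever a large cluster lies within a sufficiently large constant multiple of $R$ from $y$. Reroute the remaining terms into $U_d(s)$, which preserves their sources. The resulting flow $J_d$ uses only admissible bonds.

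All errors caused by large clusters are negligible. The deletion event has probability $O(R^2)\,O(q)^M\le R^{-A/3}$. Each error is a sum of translates weighted by $\varphi(y)$. Its terms have range $O(R)$, are bounded by a fixed power of $R$, and vanish outside such an event, or its image under a $\mu$-preserving shift (18). By (10), its squared norm is at most $NR^{O(1)-A/3}$, and the same bound holds for the energy of the deleted flows. Since $q^{-1},|k|^{-1},a^{-1}\le R^2$, a large fixed $A$ lets us ignore these errors below.

### 5.5 Energy of the flow

By (16), it is enough to bound $\sum_d\langle\sum_b\omega(b)|J_d^0(b)|^2\rangle$. Insert the first line of (20) into $\sum_yf_d(y)j_y(b)$. Keep the deterministic term, together with those single-spin terms that lie outside the range of $\omega(b)$.

The retained random terms are centred, mutually independent and independent of $\omega(b)$. By (13), (15) and (21), this part has energy at most
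$$(1+o(1))\,N\sum_da_d^2|\delta_d|^2\Big[\rho\,\frac\beta{4\pi}+\frac{\rho^2}{\epsilon_d}\Big]=(1+o(1))\,2\lambda N\rho. \tag{24}$$

Four parts remain. We bound the mean square of each at one bond, using (10) and (13).

1. The single-spin terms within $O(M)$ of $b$ give $O(M^2qa^2|k|^2)$.
2. The terms $r_y$ give $O(M^2q^2a^2|k|^2\ln R)=O(M^3qa^2|k|^2)$.
3. In the second term of (22), the fluctuating part of $f_d$ gives $O(M^4a^2|k|^2R^{-2}\ln R)=O(M^4qa^2|k|^2)$.
4. In the same term, the mean of $f_d$ gives $\bar f_d\sum_x\zeta_d(x)c_x$, where
$$c_x=\sum_yK(x-y)\varphi(y)j_{y,x}(b)=-\hat K(k)\varphi(x)j_x(b)+O(1/R).$$
 This vanishes unless $x$ is within $O(R)$ of $b$. Hence $\sum_x|c_x|^2\lesssim1+|\hat K|^2\ln R\lesssim1$, and the contribution is $O(M^2qa^2|k|^2)$.

Since $\omega\lesssim M^6$, these parts have total energy $O(NM^{10}qa^2|k|^2)=o(\lambda N\rho)$. The triangle inequality now gives
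$$\sum_d\Big\langle\sum_b|J_d(b)|^2/\kappa_b\Big\rangle\le(1+o(1))\,2\lambda N\rho. \tag{25}$$

### 5.6 Divergence of the flow

Define $H$ by requiring, for all $g$,
$$2\lambda\langle Hg\rangle=\sum_d\Big\langle\sum_bJ_d(b)\nabla_bu\Big\rangle .$$
By (14) and (25),
$$|\langle Hg\rangle|^2\le(1+o(1))\,\frac{3N\rho}{q^2\lambda}\,\mathcal E(g),$$
which is the second half of (B). We must still show that $H$ is close to $F$.

Insert the source (23), and change variables by (18) in each of its two terms. Since $|x-y|\gg M$, a shift at $x$ does not affect the factor at $y$, and conversely. Up to the negligible deletions,
$$2\lambda H=-2\sum_{d,y}f_d(y)-\sum_{d,x,y}K(x-y)\,T_d(x,y), \tag{26}$$
where
$$T_d(x,y)=\zeta_d(x)\big[f_d(y)+f_{-d}(y+d)\big]-\big[\zeta_d(x)-\zeta_{-d}(x+d)\big]f_d(y).$$

Let $s^x$ be $s$ with the spin at $x$ set to zero. Collecting terms by the position of the defect gives, up to large-cluster errors,
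$$\sum_{d,y}f_d(y)=\sum_xs_x\sum_dI(x,x+d;s^x).$$
The flow $I$ depends only on the positions of the defects, while their signs are independent and symmetric. The terms on the right are therefore orthogonal. By (15) and (17), the sum equals $-\lambda F$ with an error of squared norm $O(q\lambda^2N\rho)$.

For the second sum in (26), insert the last two lines of (20). Sum by parts wherever a difference of spins occurs, and apply (10). The table bounds the squared norm of each term, divided by $Nqa^2|k|^4\asymp\lambda^2N\rho$.

| Factor at $x$ | Factor at $y$ | Bound, up to a constant |
|---|---|---|
| $\zeta_d$ | $a_d\delta_d\varphi(y)(s_y-s_{y+d})$ | $M^4/(qR^2)$ |
| $\zeta_d$ | $r'_y$ | $M^4/(\lvert k\rvert R)^2$ |
| $(s_x-s_{x+d})/m_d$ | $f_d-\langle f_d\rangle$ | $M^4/(q\lvert k\rvert^2R^4)$ |
| $r''_x/m_d$ | $f_d-\langle f_d\rangle$ | $M^4/(\lvert k\rvert R)^2$ |
| $(s_x-s_{x+d}+r''_x)/m_d$ | $\langle f_d\rangle$ | $(1+M^2q/\lvert k\rvert^2)\,\lvert\hat K(k)\rvert^2$ |

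In the first row, summation by parts leaves coefficients of size $a|k|(|k|+R^{-1})R^{-2}\lesssim a|k|^2R^{-2}$. In the third it replaces $K$ by $\nabla K$. In the last, the sum over $y$ produces $\bar f_d\hat K(k)\varphi(x)$.

By (13) and $q/|k|^2\le1/a$, every entry is $o(1)$. Hence $\|H-F\|^2=o(N\rho)$. This proves (B) and completes the proof of the theorem. ∎

## 6 Concluding remarks

For $D>0$, both steps of the equilibrium relaxation are now known explicitly at low temperature. The first is given by (3) and the second by (5) and (6). The energy barrier of 2 proposed in [1] is correct, but the Arrhenius law carries a further factor $\beta$ and the decay is not exponential. Beyond the length $(\beta e^\beta)^{1/2}$, transport is limited by the dimer gas itself and becomes subdiffusive.

The error in (6) is additive, so (9) is only a lower bound on the tail at fixed temperature. We have not proved a matching upper bound. Nor have we treated aging, or the case $D<0$, in which a dimer rearranges a disordered background as it moves and the argument of Section 5 does not apply.
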